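\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\pp}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lob}{\operatorname{Lob}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\fom}{f_\Omega}
\newcommand{\dom}{d_\Omega}
\newcommand{\oO}{\omega_\Omega}
\newcommand{\QO}{Q_\Omega}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[The best constant in Alexandrov's estimate]{The best constant in Alexandrov's estimate on positively curved domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a smooth convex domain in $\R^n$ with Gaussian curvature at least $\kappa_0>0$, Alexandrov's estimate holds with H\"older exponent $\frac12+\frac1{2n}$. Griffin, Idu and Jerrard proved this and showed that on small scales the best constant tends to an explicit value $P_n\kappa_0^{-1/2n}$, which comes from the paraboloid. They conjectured that this value is the best constant on all scales, and that the small-scale limit requires no smoothness. We disprove both statements in every dimension $n\ge3$. We show that the estimate holds for all convex domains and on all scales with the constant $A_n\kappa_0^{-1/2n}$, where $A_n$ is given by an extremal problem for supersolutions of $\det D^2w=1$, and that $A_n$ cannot be lowered for either question. We prove that $1<A_n/P_n<\sqrt{2e}$, that $A_3/P_3<1.09$, and that $A_n/P_n>1.3$ for large $n$. Finally, the small-scale formula remains true when the curvature is continuous, although it can fail for $C^{1,1}$ domains.
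\end{abstract}

\maketitle

\section{Introduction}

Alexandrov's estimate bounds the H\"older seminorm $[u]_{1/n}$ of a convex function $u$, vanishing on the boundary of a bounded open convex set $\Omega\subset\R^n$, by a multiple of $|\pp u(\Omega)|^{1/n}$. Here $\pp u$ is the subgradient, so that $|\pp u(\Omega)|=\int_\Omega\det D^2u$ for smooth $u$. We refer to \cite{Figalli, Gutierrez} for its place in the theory of the Monge--Amp\`ere equation.

Griffin, Idu and Jerrard \cite{GIJ} studied the best modulus of continuity in this estimate,
\[
\oO(\delta):=\sup\left\{\frac{|u(x)-u(y)|}{|\pp u(\Omega)|^{1/n}}\ :\ u\in C(\bar\Omega)\mbox{ convex},\ u|_{\pp\Omega}=0,\ u\not\equiv0,\ |x-y|\le\delta\right\}.
\]
Their sharpest results concern domains whose Gaussian curvature $\kappa$ satisfies
\begin{equation}\label{kmin}
\kappa_0:=\inf_{\pp\Omega}\kappa>0 .
\end{equation}
The infimum is over the points where $\pp\Omega$ is twice differentiable, and it equals the essential infimum (see Section \ref{sec:prelim}). Throughout, a \emph{domain} is a bounded open convex set, and we write
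\[
\alpha_*:=\frac12+\frac1{2n},\qquad
P_n:=\left(\frac{2^{(n+1)/2}}{|B^n_1|}\right)^{1/n},\qquad
\QO(\delta):=\kappa_0^{1/2n}\,\frac{\oO(\delta)}{\delta^{\alpha_*}},
\]
where $B^k_r$ is the ball of radius $r$ about the origin of $\R^k$. Under \eqref{kmin}, Theorem 1.1 of \cite{GIJ} says that $\sup_\delta\QO(\delta)=P_2$ if $n=2$, and that $\QO(\delta)\to P_n$ as $\delta\searrow0$ if $n\ge3$ and $\pp\Omega$ is $C^2$. In the remark following that theorem, its authors put forward two statements for $n\ge3$, the first of them tentatively:
\begin{enumerate}
\item[(C1)] $\sup_{\delta>0}\QO(\delta)=P_n$;
\item[(C2)] $\lim_{\delta\searrow0}\QO(\delta)=P_n$ for every domain satisfying \eqref{kmin}.
\end{enumerate}

We show that both are false for every $n\ge3$, and we identify the constant that must replace $P_n$. Put $m:=n-1$, and let $\calW$ be the set of convex functions $w:\R^m\to[0,\infty)$ such that $w(0)=0$ and $\det D^2w\le1$ in the sense of Alexandrov, that is, $|\pp w(E)|\le|E|$ for all Borel sets $E$. Define
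\begin{equation}\label{An.def}
J(w):=\frac1n\int_{\R^m}\frac{dy}{(1+w(y))^n},\qquad
\mu_n:=\inf_{w\in\calW}J(w),\qquad A_n:=\mu_n^{-1/n}.
\end{equation}
The paraboloid $w=\frac12|y|^2$ gives $J(w)=P_n^{-n}$, so $A_n\ge P_n$. When $n=2$, every $w\in\calW$ lies below the parabola, and $A_2=P_2$. From now on $n\ge3$.

Our first result shows that $A_n$ is the optimal constant for both questions.

\begin{theorem}\label{T1}
Every domain $\Omega\subset\R^n$ satisfying \eqref{kmin} obeys
\begin{equation}\label{main.est}
\QO(\delta)\le A_n\qquad\mbox{for all }\delta>0 .
\end{equation}
Moreover, among domains satisfying \eqref{kmin}:
\begin{enumerate}
\item[(a)] for every $A<A_n$ there is one with $C^\infty$ boundary and $\sup_\delta\QO(\delta)>A$;
\item[(b)] for every $A<A_n$ there is one with $C^{1,1}$ boundary, $C^\infty$ away from a single point, such that $\liminf_{\delta\searrow0}\QO(\delta)>A$;
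\item[(c)] for every $A\in[P_n,A_n]$ there is one with $\lim_{\delta\searrow0}\QO(\delta)=\sup_\delta\QO(\delta)=A$.
\end{enumerate}
\end{theorem}

\begin{remark}
Estimate \eqref{main.est} says that
\[
[u]_{\alpha_*}\le A_n\,\kappa_0^{-1/2n}\,|\pp u(\Omega)|^{1/n}
\]
for all convex $u\in C(\bar\Omega)$ vanishing on $\pp\Omega$. For $n\ge3$, an estimate with this exponent is deduced in \cite{GIJ} for $C^2$ domains, with an unspecified constant depending on $\Omega$. By \cite[Proposition 4.1]{GIJ}, condition \eqref{kmin} alone implies
\begin{equation}\label{GIJ.lower}
\liminf_{\delta\searrow0}\QO(\delta)\ge P_n .
\end{equation}
Thus $[P_n,A_n]$ is exactly the set of possible values of $\sup\QO$, and also of $\lim\QO$.
\end{remark}

Our second result compares the two constants.

\begin{theorem}\label{T2}
For every $n\ge3$,
\begin{equation}\label{compare}
P_n<A_n<\sqrt{2e}\,P_n .
\end{equation}
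In addition,
\begin{equation}\label{compare2}
A_3<1.09\,P_3\qquad\mbox{and}\qquad\liminf_{n\to\infty}\frac{A_n}{P_n}\ge\frac{2\sqrt\pi}e=1.304\ldots
\end{equation}
\end{theorem}

Together with parts (a) and (b) of Theorem \ref{T1}, this gives

\begin{corollary}
In every dimension $n\ge3$, statement {\rm(C1)} fails for a $C^\infty$ domain, and statement {\rm(C2)} fails for a $C^{1,1}$ domain that is $C^\infty$ away from one point.
\end{corollary}

\begin{remark}\label{rem:mahler}
The factor $\sqrt{2e}$ comes from Kuperberg's reverse Santal\'o inequality \cite{Kuperberg}. A proof of Mahler's conjecture for general convex bodies is given in the recent preprint \cite{OpenAI}. With that inequality, Proposition \ref{prop:upper} gives $A_n\le(n!)^{1/2n}<\sqrt\pi\,P_n$. None of our theorems depends on \cite{OpenAI}. We have not found a closed form for $A_n$ for any $n\ge3$, and we do not know whether the infimum in \eqref{An.def} is attained.
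\end{remark}

Although the $C^2$ hypothesis in \cite{GIJ} cannot be weakened to $C^{1,1}$, it can be replaced by a condition on the Gaussian curvature alone. Recall that $\Omega$ has \emph{curvature function} $\varphi$ if its surface area measure has density $\varphi$ on $S^{n-1}$, see \cite{Schneider}. For a $C^2$ domain satisfying \eqref{kmin}, $\varphi$ is $1/\kappa$ regarded as a function of the normal, and it is continuous and positive.

\begin{theorem}\label{T3}
If a domain $\Omega\subset\R^n$ satisfies \eqref{kmin} and has a continuous positive curvature function, then $\lim_{\delta\searrow0}\QO(\delta)=P_n$.
\end{theorem}

Note that a continuous positive right-hand side does not force solutions of the Monge--Amp\`ere equation to be $C^2$, or even $C^{1,1}$; see \cite{Wang}.

We end the introduction with some comments on related work. We start from the formula of \cite{GIJ} for $\oO$ in terms of volumes of polar bodies, recalled in \eqref{oO.fom}. The growth of these volumes near the boundary was related to Gaussian curvature earlier by Meyer and Werner \cite{MW}. The link between Monge--Amp\`ere estimates and the volume product goes back to Talenti \cite{Talenti}; see also \cite{Porricelli}. Our bound for $A_3$ uses Mahler's device of sliding a vertex of a polygon \cite{Mahler}, together with the partial Legendre transform. Gu \cite{Gu} recently combined the same two tools to prove that triangles minimize the Monge--Amp\`ere eigenvalue; we apply them to subsolutions rather than to an energy. Refinements of Alexandrov's estimate in other directions can be found in \cite{Gehring, JTX}.

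\section{Preliminaries, and the proof of \eqref{main.est}}\label{sec:prelim}

For a convex set $K$ we write $\sigma_K(y):=\sup_{x\in K}x\cdot y$ for the support function and $K^\circ:=\{\sigma_K\le1\}$ for the polar. For $a\in\Omega$, let $\dom(a):=\dist(a,\pp\Omega)$. By \cite[Proposition 2.1 and Lemma 2.3]{GIJ},
\begin{equation}\label{oO.fom}
\oO(\delta)=\sup\{\fom(a)^{-1/n}:\dom(a)\le\delta\},\qquad\mbox{where }\ \fom(a):=|(\Omega-a)^\circ| .
\end{equation}
Clearly $\fom(a)$ decreases when $\Omega$ grows, and an affine map of determinant $\Delta$ divides it by $|\Delta|$. It follows that $Q_{r\Omega}(r\delta)=\QO(\delta)$ for $r>0$.

The Monge--Amp\`ere measure of a convex function $g$ is $Mg(E):=|\pp g(E)|$. An inequality such as $Mg\le\lambda$ compares it with $\lambda$ times Lebesgue measure. If $g$ is defined on an open convex set $D\subset\R^m$, its Legendre transform is $g^*(y):=\sup_{x\in D}(x\cdot y-g(x))$. We use three standard facts.
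\begin{itemize}
\item The absolutely continuous part of $Mg$ has density $\det D^2g$, where $D^2g$ is the almost everywhere defined Hessian \cite[Section 4]{McCann}. If $g$ is $C^{1,1}$, there is no singular part.
\item (Comparison principle \cite[Theorem 1.4.6]{Gutierrez}.) If $w,g$ are convex and continuous on the closure of a domain $D$, and $Mw\le Mg$ in $D$, then $w-g$ attains its minimum on $\pp D$.
\item If finite convex functions $w_k$ converge locally uniformly on $\R^m$ to $w$, then $w_k^*\to w^*$ locally uniformly in the interior of $\{w^*<\infty\}$ \cite[Theorems 7.17 and 11.34]{RW}.
\end{itemize}
At a point $x$ where $g$ is twice differentiable, $\pp g(x+z)\subset Dg(x)+D^2g(x)z+B^m_{o(|z|)}$, so the upper density of $Mg$ at $x$ is at most $\det D^2g(x)$. With the first fact, this shows that the infimum in \eqref{kmin} equals the essential infimum.

For $w\ge0$ and $\delta>0$, Fubini's theorem gives
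\begin{equation}\label{layer}
\frac1n\int_{\R^m}\frac{dy}{(\delta+w)^n}=\int_0^\infty\frac{|\{w<t\}|}{(\delta+t)^{n+1}}\,dt .
\end{equation}
In particular, by the duplication formula for the Gamma function,
\begin{equation}\label{parab}
J(\tfrac12|y|^2)=\int_0^\infty\frac{|B^m_1|(2t)^{m/2}}{(1+t)^{n+1}}\,dt=\frac{(2\pi)^{m/2}\,\Gamma(\frac m2+1)}{n!}=P_n^{-n}.
\end{equation}
The class $\calW$ is invariant under the rescaling
\begin{equation}\label{rescale}
w_s(y):=s^{-1}w(\sqrt s\,y),\qquad\mbox{for which }\ |\{w_s<t\}|=s^{-m/2}|\{w<st\}| .
\end{equation}

\begin{lemma}\label{lem:dual}
{\rm(a)} Let $g$ be convex on an open convex set $D\subset\R^m$, with $\det D^2g\ge\lambda>0$ a.e. If $g^*$ is finite everywhere, then $Mg^*\le1/\lambda$.

{\rm(b)} If $w\in\calW$, then $\det D^2w^*\ge1$ a.e.\ in the interior of $\{w^*<\infty\}$.
\end{lemma}

\begin{proof}
(a) Given a Borel set $E$, let $F$ be the set of $x\in D$ at which $g$ is differentiable and $Dg(x)\in E$. The set $\pp g^*(E)$ lies in $\bar D$, and up to a null set it lies in $F$. Since $\pp g(F)\subset E$,
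\[
|E|\ge Mg(F)\ge\int_F\det D^2g\ge\lambda|\pp g^*(E)| .
\]

(b) If $F$ is a compact subset of the interior of $\{w^*<\infty\}$, then $\pp w^*(F)$ is compact and $F\subset\pp w(\pp w^*(F))$. Hence $|F|\le|\pp w^*(F)|$. So $Mw^*\ge1$, and the same holds for its absolutely continuous part.
\end{proof}

If $b\in\pp\Omega$ and $\nu$ is an outer unit normal at $b$, we identify $\nu^\perp$ isometrically with $\R^m$ and define
\[
w_{b,\nu}(y):=\sigma_{\Omega-b}(\nu+y),\qquad y\in\nu^\perp .
\]
This function is convex and nonnegative, and it vanishes at $0$.

\begin{lemma}\label{lem:domain}
If \eqref{kmin} holds, then $Mw_{b,\nu}\le1/\kappa_0$. If $a=b-\delta\nu\in\Omega$, then
\begin{equation}\label{half}
\fom(a)\ge\frac1n\int_{\R^m}\frac{dy}{(\delta+w_{b,\nu}(y))^n}.
\end{equation}
\end{lemma}

\begin{proof}
We may take $b=0$ and $\nu=-e_n$. The lower part of $\pp\Omega$ is the graph of a convex function $g$ over the projection of $\Omega$ to $\R^m$, and $w_{b,\nu}=g^*$. Almost everywhere,
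\[
\det D^2g=\kappa\,(1+|Dg|^2)^{(n+1)/2}\ge\kappa_0 ,
\]
so the first claim follows from Lemma \ref{lem:dual}. Next, $\sigma_{\Omega-a}(y,-1)=\delta+w_{b,\nu}(y)$. Thus $(\Omega-a)^\circ$ contains the points $s(y,-1)$ with $0<s\le(\delta+w_{b,\nu}(y))^{-1}$. The volume element in these coordinates is $s^m\,ds\,dy$, which gives \eqref{half}.
\end{proof}

\begin{proof}[Proof of \eqref{main.est}]
After a dilation we may assume that $\kappa_0=1$. Let $a\in\Omega$ and $d:=\dom(a)$, and let $b\in\pp\Omega$ be a closest point to $a$. Then $\nu:=(b-a)/d$ is an outer normal at $b$, and $w:=w_{b,\nu}\in\calW$. By \eqref{half} and \eqref{rescale},
\[
\fom(a)\ge d^{-(n+1)/2}J(w_d)\ge\mu_n\,d^{-(n+1)/2}.
\]
Now \eqref{main.est} follows from \eqref{oO.fom}.
\end{proof}

\begin{remark}\label{rem:mean}
The constant $P_n$ does work on all scales under a linear curvature condition. Suppose that $\pp\Omega$ is $C^2$ with positive curvature, and that the arithmetic mean of its principal radii is everywhere at most $\rho$. The trace of $D^2\sigma_\Omega$ is then at most $m\rho$ outside the unit ball, so $\Delta w_{b,\nu}\le m\rho$. Hence the mean of $w_{b,\nu}$ over the sphere $|y|=r$ is at most $\rho r^2/2$. Jensen's inequality on each sphere, with \eqref{half} and \eqref{parab}, yields
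\[
\oO(\delta)\le P_n\,\rho^{m/2n}\,\delta^{\alpha_*}\qquad\mbox{for all }\delta>0 .
\]
This applies in particular to a ball of radius $\rho$.
\end{remark}

We next show that only smooth functions are needed in \eqref{An.def}. Let $\calS$ be the set of smooth convex $g:\R^m\to[0,\infty)$ such that $g(0)=0$, $\det D^2g\ge1$, and $D^2g$ is bounded. Such a function is uniformly convex, and $g^*$ is a smooth element of $\calW$.

\begin{lemma}\label{lem:approx}
If $w\in\calW$ and $J(w)<\infty$, there are $g_k\in\calS$ such that $g_k^*\to w$ locally uniformly and $J(g_k^*)\to J(w)$. In particular, $\mu_n=\inf_{g\in\calS}J(g^*)$.
\end{lemma}

\begin{proof}
We make three successive approximations. In each of them, the approximating functions converge locally uniformly and are bounded below by $c|y|-C$ for fixed $c,C>0$. Since $(1+|y|)^{-n}$ is integrable on $\R^m$, the values of $J$ converge as well.

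{\em Step 1}. The convex set $\{w<1\}$ is a neighborhood of $0$ with finite volume. It is therefore bounded, and $w\ge c|y|-1$ for some $c>0$. For $0<\eta\le1$, let
\[
w^\eta(y):=\min_z\Big(w(z)+\frac{|y-z|^2}{2\eta}\Big),\qquad\mbox{so that }\ w^\eta=\big(w^*+\tfrac\eta2|x|^2\big)^* .
\]
Both parts of Lemma \ref{lem:dual} together show that $w^\eta\in\calW$. Also $w^\eta$ is $C^{1,1}$ with bounded Hessian, $w^\eta\ge c|y|-1-c^2/2$, and $w^\eta\nearrow w$ as $\eta\searrow0$. So we may assume that $D^2w$ is bounded.

{\em Step 2}. Then $\det(D^2w+\ep I)\le1+C\ep$ a.e.\ for $0<\ep<1$, and hence $(w+\frac\ep2|y|^2)/(1+C\ep)\in\calW$. Letting $\ep\searrow0$, we may assume that $\Lambda^{-1}I\le D^2w\le\Lambda I$ for some $\Lambda$.

{\em Step 3}. Now $g:=w^*$ is $C^{1,1}$ on $\R^m$ with the same Hessian bounds, and $\det D^2g\ge1$ a.e. Mollification preserves these inequalities, because $\det^{1/m}$ is concave on positive matrices. Subtracting from each mollification its tangent plane at $0$, we obtain $g_k\in\calS$ with $g_k\to g$ locally uniformly and $g_k^*\ge|y|^2/(2\Lambda)$.
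\end{proof}

\section{Examples}\label{sec:examples}

We first give two elements of $\calW$ that do better than the paraboloid. We then build domains from such functions and complete the proof of Theorem \ref{T1}.

The first example rests on the observation that a local solution of $\det D^2w=1$ with a nonzero cubic term can have smaller sublevel sets than the paraboloid. Such a solution has to be continued to $\R^m$ as a supersolution, but the continuation costs less than the cubic term gains.

\begin{proposition}\label{prop:strict}
For every $n\ge3$ we have $\mu_n<P_n^{-n}$.
\end{proposition}

\begin{proof}
{\em Step 1}. Near the origin of $\R^m$, let
\[
V(y):=\frac{y_1^2}{2(1+y_2)}+\frac{y_2^2}2+\frac{y_2^3}6+\frac12\sum_{i=3}^my_i^2 .
\]
(This is a classical solution, obtained from a harmonic cubic by partial Legendre transform.) We have $V(0)=0$, $DV(0)=0$, $D^2V(0)=I$, and
\[
\det D^2V=\frac1{1+y_2}\Big(\frac{y_1^2}{(1+y_2)^3}+1+y_2\Big)-\frac{y_1^2}{(1+y_2)^4}=1 .
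\]
Fix $r$ such that $V$ is uniformly convex on $B^m_r$, and then $\rho$ such that $B^m_\rho\subset DV(B^m_r)$. Let $g$ be the restriction to $B^m_\rho$ of the Legendre transform of $V|_{B^m_r}$. Then $g\ge0=g(0)$ and $\det D^2g=1$. By Lemma \ref{lem:dual}, $w:=g^*$ belongs to $\calW$. Moreover $w=V$ near $0$. By convexity, the set $\{w<t\}$ lies in this neighborhood when $t$ is small.

{\em Step 2}. Introduce the local coordinates
\[
z_1=\frac{y_1}{\sqrt{1+y_2}},\qquad z_2=y_2\sqrt{1+y_2/3},\qquad z_i=y_i\quad(i\ge3),
\]
in which $V=\frac12|z|^2$. Inverting the second relation gives $y_2=z_2-\frac16z_2^2+\frac5{72}z_2^3+O(z_2^4)$, and so
\[
\tfrac23(1+y_2)^{3/2}=\tfrac23+z_2+\tfrac1{12}z_2^2-\tfrac1{18}z_2^3+O(z_2^4).
\]
The derivative of this with respect to $z_2$ is the Jacobian of $z\mapsto y$, which therefore equals $1+\frac16z_2-\frac16z_2^2+O(|z_2|^3)$. Integrating over $|z|<\sqrt{2t}$, we find that
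\[
|\{w<t\}|=|B^m_1|(2t)^{m/2}\Big(1-\frac t{3(m+2)}+O(t^{3/2})\Big)\qquad\mbox{as }t\searrow0 .
\]

{\em Step 3}. Let $E(t):=|\{w<t\}|-|B^m_1|(2t)^{m/2}$. By Step 2 there are $c,t_0>0$ such that $E(t)\le-ct^{m/2+1}$ for $t\le t_0$. For $t\ge t_0$, convexity gives $\{w<t\}\subset(t/t_0)\{w<t_0\}$, so $E(t)\le Ct^m$. Using \eqref{layer}--\eqref{rescale}, we obtain for $0<s<t_0$
\begin{align*}
J(w_s)-P_n^{-n}&=\int_0^\infty\frac{s^{-m/2}E(st)}{(1+t)^{m+2}}\,dt\\
&\le-cs\int_0^1\frac{t^{m/2+1}}{(1+t)^{m+2}}\,dt+Cs^{m/2}\int_{t_0/s}^\infty\frac{dt}{t^2}
\ =\ -c's+C's^{1+m/2},
\end{align*}
with $c'>0$. This is negative for small $s$.
\end{proof}

In high dimensions one does much better with a subsolution on a simplex.

\begin{proposition}\label{prop:simplex}
$\liminf_{n\to\infty}A_n/P_n\ge2\sqrt\pi/e$.
\end{proposition}

\begin{proof}
{\em Step 1}. Let $L:=\{x\in(0,\infty)^m:\sum x_i<n\}$, a simplex with centroid $\mathbf 1:=(1,\ldots,1)$. Put $q:=1-\frac1n$, and for a constant $c>0$ to be chosen, define on $L$
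\[
\theta(x):=\prod_{i=1}^m(1-e^{-x_i})^{1/m},\qquad G(x):=cm\log(1-q\theta(x))<0 .
\]
With $\psi(s):=\log(1-e^{-s})$, we compute
\[
G_{x_ix_j}=\frac{cq\theta}{1-q\theta}\left(-\psi''(x_i)\delta_{ij}-\frac{\psi'(x_i)\psi'(x_j)}{m(1-q\theta)}\right).
\]
Here $-\psi''(s)=e^{-s}(1-e^{-s})^{-2}$ and $\psi'(s)^2=-e^{-s}\psi''(s)$. The matrix in parentheses is a rank-one perturbation of a positive diagonal matrix, and its determinant is $\prod_i(-\psi''(x_i))$ times
\[
1-\frac{\frac1m\sum_ie^{-x_i}}{1-q\theta}\ \ge\ 1-\frac{1-\theta}{1-q\theta}\ =\ \frac{(1-q)\theta}{1-q\theta}\ >\ 0 ,
\]
by the arithmetic-geometric mean inequality. Hence $G$ is convex. Since $\prod_i(-\psi''(x_i))\ge e^{-n}\theta^{-2m}$ in $L$ and $\theta(1-q\theta)\le1/(4q)$,
\[
\det D^2G\ge\frac{c^mq^m(1-q)e^{-n}}{\theta^{m-1}(1-q\theta)^{m+1}}\ge c^mq^m(1-q)e^{-n}(4q)^{m-1}.
\]
Choose $c$ so that the right-hand side equals $1$. Then $c\to e/4$ as $n\to\infty$. Note that $T:=-G(\mathbf 1)=-cm\log(1-q(1-e^{-1}))\le cm$.

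{\em Step 2}. On $L_0:=L-\mathbf 1$, let $g(x):=G(\mathbf 1+x)-G(\mathbf 1)-y_0\cdot x$, where $y_0:=DG(\mathbf 1)$. Then $w:=g^*\in\calW$ by Lemma \ref{lem:dual}. Since $G<0$, we have $w(y)\ge\sigma_{L_0}(y+y_0)-T$. Thus $\{w<Tt\}$ lies in a translate of $T(1+t)L_0^\circ$.

A simplex centered at the origin has volume product $n^n/(m!)^2$, and $|L_0|=n^m/m!$, so $|L_0^\circ|=n/m!$. By \eqref{layer} and \eqref{rescale},
\[
\mu_n\le J(w_T)\le T^{m/2}|L_0^\circ|\int_0^\infty\frac{dt}{(1+t)^2}\le\frac{n\,(cm)^{m/2}}{m!}.
\]
Stirling's formula now gives $A_n\ge(2e^{-3/2}+o(1))\sqrt n$, whereas $P_n=(1+o(1))\sqrt{n/(\pi e)}$.
\end{proof}

The next lemma inserts a small copy of the graph of a function in $\calS$ into any sufficiently curved piece of boundary.

\begin{lemma}\label{lem:implant}
Let $\ep>0$, and let $g\in\calS$ satisfy $\inf\det D^2g>1$ and $D^2g\le\Lambda I$. Let $\Omega_0$ be a domain, and let $\Sigma\subset\pp\Omega_0$ be a compact set near which $\pp\Omega_0$ is smooth and on which all principal curvatures exceed $2\Lambda$.

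Then there are $R,\bar\delta>0$ such that for every $p\in\Sigma$ and $0<\delta<\bar\delta$ there is a domain $\Omega_{p,\delta}\subset\Omega_0$ with the following properties, where $B$ is the open ball of radius $R\sqrt\delta$ about $p$.
\begin{enumerate}
\item[(i)] $\Omega_{p,\delta}$ agrees with $\Omega_0$ outside a compact subset of $B$.
\item[(ii)] $B\cap\pp\Omega_{p,\delta}$ is smooth, with Gaussian curvature at least $1$ and principal curvatures at most $R$.
\item[(iii)] Every domain $\Omega$ with $\Omega\cap B=\Omega_{p,\delta}\cap B$ satisfies $\oO(\delta)\ge(J(g^*)+\ep)^{-1/n}\delta^{\alpha_*}$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\em Step 1}. For $1<T\le\infty$, let $E_T:=\{(z,s)\in\R^m\times\R:g(z)<s<T\}$. The computation in Lemma \ref{lem:domain} gives $|(E_\infty-e_n)^\circ|=J(g^*)$, because in this case the polar has no points with positive last coordinate. The compact sets $(E_T-e_n)^\circ$ decrease to $(E_\infty-e_n)^\circ$ as $T\to\infty$. So we can fix a finite $T$, and then $R_1$, such that
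\begin{equation}\label{cap}
|(E_T-e_n)^\circ|<J(g^*)+\ep,\qquad\{g<T\}\subset B^m_{R_1}.
\end{equation}

{\em Step 2}. There are $r_0,\Lambda_1>0$, independent of $p\in\Sigma$, with the following property. After a rigid motion taking $p$ to $0$, the lower boundary of $\Omega_0$ over $B^m_{r_0}$ is the graph of a smooth function $h$ with $h(0)=0$, $Dh(0)=0$ and $2\Lambda I\le D^2h\le\Lambda_1I$. The function $h_\delta(z):=h(\sqrt\delta z)/\delta$ has the same properties on the ball of radius $r_0/\sqrt\delta$.

Set $H:=1+\frac12\Lambda_1R_1^2$ and $R_2:=\sqrt{2(H+1)/\Lambda}$. For $\delta$ small,
\[
g+H-h_\delta\ge1\quad\mbox{if }|z|\le R_1,\qquad g+H-h_\delta\le-1\quad\mbox{if }R_2\le|z|<r_0/\sqrt\delta .
\]
Let $\chi$ be a smooth convex function with $\chi(s)=\max(s,0)$ for $|s|\ge1$, and put
\[
G:=h_\delta+\chi(g+H-h_\delta).
\]
Then $G\ge h_\delta$, with $G=g+H$ for $|z|\le R_1$ and $G=h_\delta$ for $|z|\ge R_2$. Also
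\[
D^2G=\chi'D^2g+(1-\chi')D^2h_\delta+\chi''\,(Dg-Dh_\delta)\otimes(Dg-Dh_\delta).
\]
Since $0\le\chi'\le1$ and $\chi''\ge0$, the function $G$ is convex. The concavity of $\det^{1/m}$ gives $\det D^2G\ge\inf\det D^2g>1$. Moreover $D^2G\le RI$ for some $R$ independent of $p$ and $\delta$, and we may take $R>R_2+1$.

{\em Step 3}. Define $\Omega_{p,\delta}$ by replacing $h(x')$ with $\delta G(x'/\sqrt\delta)$ in the lower boundary of $\Omega_0$. The new lower boundary function is locally convex, hence convex, and (i) holds for small $\delta$. In $B$ its gradient is $O(\sqrt\delta)$, so the Gaussian curvature there is at least $\inf\det D^2g-O(\delta)$. This proves (ii).

Finally, let $\Omega$ be as in (iii). For small $\delta$, the map $(z,s)\mapsto(\sqrt\delta z,\delta(s+H))$ sends $E_T$ into $\Omega\cap B$ and sends the origin to a point of $\pp\Omega$. Its determinant is $\delta^{(n+1)/2}$. Therefore the image $a$ of $e_n$ satisfies
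\[
\dom(a)\le\delta,\qquad\fom(a)\le\delta^{-(n+1)/2}|(E_T-e_n)^\circ| ,
\]
and (iii) follows from \eqref{cap} and \eqref{oO.fom}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}, parts {\rm(a)--(c)}]
We use the fact that $\mu_n>0$, which is proved independently in Proposition \ref{prop:upper}. Replacing $g\in\calS$ by $(1+\eta)g$ increases $J(g^*)$ by a factor of at most $(1+\eta)^m$. So by Lemma \ref{lem:approx}, for every $\ep>0$ there is $g\in\calS$ with
\begin{equation}\label{goodg}
\inf\det D^2g>1,\qquad J(g^*)<\mu_n+\ep .
\end{equation}

(a) Take $g$ as in \eqref{goodg}, with $D^2g\le\Lambda I$; note that $\Lambda>1$. Let $\Omega_0$ be a ball of radius $1/(3\Lambda)$, and let $\Sigma=\pp\Omega_0$. Any of the domains $\Omega=\Omega_{p,\delta}$ is smooth, has $\kappa_0\ge1$, and satisfies $\QO(\delta)\ge(\mu_n+2\ep)^{-1/n}$. This exceeds $A$ if $\ep$ is small.

(b) Keep the same $g$ and $\Omega_0$, and let $\delta_j:=j^{-4}$. Since $\sum\sqrt{\delta_j}<\infty$, for $j_0$ large we can choose points $p_j$, $j\ge j_0$, along an arc of $\pp\Omega_0$, converging to a point $p_\infty$, such that the balls of radius $R\sqrt{\delta_j}$ about them are disjoint. Let $\Omega$ be the interior of $\bigcap_{j\ge j_0}\Omega_{p_j,\delta_j}$.

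Away from $p_\infty$, the boundary of $\Omega$ is smooth, with $\kappa\ge1$ and bounded principal curvatures. Near $p_\infty$ it is the graph of a Lipschitz convex function $\gamma$ whose Hessian is bounded away from one point. For large $C$, the continuous function $C|x'|^2-\gamma$ is convex on every segment missing that point, and hence on every segment, because $m\ge2$. Thus $\pp\Omega$ is $C^{1,1}$.

Property (iii) holds for each $j$. Since $\oO$ is nondecreasing and $\delta_{j+1}/\delta_j\to1$, we conclude that $\liminf_{\delta\searrow0}\QO(\delta)\ge(\mu_n+2\ep)^{-1/n}$.

(c) Let $\Omega_0:=r\{|x'|^{3/2}+x_n^2<1\}$. Its boundary is smooth and positively curved except at the poles $\pm re_n$, where all principal curvatures tend to infinity. Fix $r\le1$ so small that $\kappa\ge1$.

For each $k\ge1$ take $g_k$ as in \eqref{goodg} with $\ep=1/k$, and $\Lambda_k$ with $D^2g_k\le\Lambda_kI$. Choose closed arcs $\Sigma_k\subset\pp\Omega_0$ on which the principal curvatures exceed $2\Lambda_k$, with disjoint neighborhoods $U_k$ that avoid the origin and shrink to $-re_n$ as $k\to\infty$. Let $R_k,\bar\delta_k$ be the constants of Lemma \ref{lem:implant}. We can choose $j_1<j_2<\cdots$ such that $\delta_{j_k}<\bar\delta_k$, and such that disjoint balls of radii $R_k\sqrt{\delta_j}$, for $j_k\le j<j_{k+1}$, can be centered on $\Sigma_k$ inside $U_k$. Making all the corresponding insertions as in (b), we get a domain $\Omega'$ containing the origin, with $\kappa\ge1$ a.e.\ and
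\[
\liminf_{\delta\searrow0}\delta^{-\alpha_*}\omega_{\Omega'}(\delta)\ge A_n .
\]

Now let $\Omega''$ be the ball of radius $\rho\ge1$ about $-\rho e_n$, and let $\Omega:=\Omega'\cap\Omega''$. Then $\kappa_0=\rho^{-m}$. All but finitely many of the insertions lie in $\Omega''$, so property (iii) and \eqref{GIJ.lower} give
\[
\liminf_{\delta\searrow0}\QO(\delta)\ge\max(A_n\rho^{-m/2n},P_n).
\]
On the other hand, $\dom=\min(d_{\Omega'},d_{\Omega''})$ and $\fom\ge\max(f_{\Omega'},f_{\Omega''})$ in $\Omega$, so $\oO\le\max(\omega_{\Omega'},\omega_{\Omega''})$. Applying \eqref{main.est} to $\Omega'$ and Remark \ref{rem:mean} to $\Omega''$, we find that $\QO(\delta)\le\max(A_n\rho^{-m/2n},P_n)$ for every $\delta$. This maximum takes every value in $[P_n,A_n]$ as $\rho$ ranges over $[1,\infty)$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

Propositions \ref{prop:strict} and \ref{prop:simplex} contain the lower bounds for $A_n$. The upper bounds are proved in Propositions \ref{prop:upper} and \ref{prop:n=3}.

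Let $\beta_m$ be the largest number such that
\begin{equation}\label{beta}
|K|\,|K^\circ|\ge\beta_m\frac{(m+1)^{m+1}}{(m!)^2}
\end{equation}
for all convex bodies $K\subset\R^m$ with the origin in their interior. Kuperberg \cite{Kuperberg} proved that $\beta_m\ge(\pi/2e)^m$. Mahler's conjecture is the statement that $\beta_m=1$.

\begin{proposition}\label{prop:upper}
We have $\mu_n^2\ge\beta_{n-1}/n!$ and $(A_n/P_n)^{2n}\le\pi^n/(2\beta_{n-1})$. In particular, $A_n<\sqrt{2e}\,P_n$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:approx} it suffices to bound $J(w)$ for $w=g^*$ with $g\in\calS$. Write
\[
K_t:=\{w<t\},\qquad I(t):=\int_0^t\frac{|K_s|}{(1+s)^{n+1}}\,ds,
\]
so that $I(\infty)=J(w)$.

{\em Step 1}. Fix $\xi\in S^{m-1}$, and let $y(r):=Dg(r\xi)$ for $r\ge0$, so that $Dw(y(r))=r\xi$. Then
\begin{equation}\label{ray}
\frac d{dr}w(y(r))=r\,\frac d{dr}\big(\xi\cdot y(r)\big)=r\,\xi\cdot D^2g(r\xi)\xi .
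\end{equation}
Thus $r\mapsto w(y(r))$ is an increasing bijection of $[0,\infty)$, whose inverse we denote by $r(t,\xi)$. The point $y(r(t,\xi))$ lies on $\pp K_t$ and has outer normal $\xi$. So \eqref{ray} gives
\begin{equation}\label{supp}
\sigma_{K_t}(\xi)=\int_0^t\frac{ds}{r(s,\xi)} .
\end{equation}
Also, $Dw(K_t)$ is star-shaped with radial function $r(t,\cdot)$, and so
\begin{equation}\label{star}
\frac1m\int_{S^{m-1}}r(t,\xi)^m\,d\xi=|Dw(K_t)|\le|K_t| .
\end{equation}

{\em Step 2}. Let $\Phi(t):=\int_0^t(1+s)^{-(n+1)/n}ds$. By H\"older's inequality and \eqref{supp},
\[
\Phi(t)^n\le\sigma_{K_t}(\xi)^m\int_0^t\frac{r(s,\xi)^m}{(1+s)^{n+1}}\,ds .
\]
Since $|K_t^\circ|=\frac1m\int_{S^{m-1}}\sigma_{K_t}^{-m}$, it follows from \eqref{star} that $\Phi(t)^n|K_t^\circ|\le I(t)$. Multiplying by $I'(t)$, we get
\[
I(t)I'(t)\ge|K_t|\,|K_t^\circ|\,\frac{\Phi(t)^n}{(1+t)^{n+1}}.
\]
We insert \eqref{beta} and the bound $\Phi(t)\ge(1+t)^{-1/n}\log(1+t)$, and integrate:
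\[
J(w)^2\ge2\beta_m\frac{n^n}{(m!)^2}\int_0^\infty\frac{\log^n(1+t)}{(1+t)^{n+2}}\,dt
=\frac{\beta_m}{n!}\cdot2n\Big(\frac n{n+1}\Big)^{n+1}\ge\frac{\beta_m}{n!}.
\]

{\em Step 3}. The duplication formula gives $n!\le2^n\Gamma(\frac n2+1)^2$. Hence $P_n^{-2n}=2^{-n-1}|B^n_1|^2\le\pi^n/(2\,n!)$, which proves the second assertion. The last one follows from Kuperberg's bound on $\beta_m$.
\end{proof}

For $n=3$ we can do better, by finding the sharp lower bound for the area of a planar sublevel set. Let
\[
\Lob(\theta):=-\int_0^\theta\log(2\sin s)\,ds\quad(0\le\theta\le\pi),\qquad\tau:=\frac6{\pi^2}\Lob\Big(\frac\pi3\Big).
\]
This is the Lobachevsky function. We recall that $\Lob(\theta)+\Lob(\pi-\theta)=0$ and that $3\Lob(\pi/3)=1.01494\ldots$ Call a function on $\R^2$ \emph{admissible} if it is smooth, convex and nonnegative, with bounded Hessian and Hessian determinant at least $1$.

\begin{lemma}\label{lem:polygon}
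For every closed convex polygon $P\subset\R^2$ and every $\ep>0$, there is an admissible $g$ such that $g\le\tau|P|+\ep$ on $P$.
\end{lemma}

\begin{proof}
We use induction on the number of vertices.

{\em Step 1: triangles}. On the triangle where $x_1$, $x_2$ and $x_3:=\pi-x_1-x_2$ are positive, which has area $\pi^2/2$, let
\[
g_0:=3\Lob(\pi/3)-\Lob(x_1)-\Lob(x_2)-\Lob(x_3).
\]
Up to normalization, this is the surface tension of lozenge tilings \cite{CKP}, which is known to have constant Hessian determinant \cite{KOS}. Indeed, with $c_i:=\cot x_i$,
\[
D^2g_0=\begin{pmatrix}c_1+c_3&c_3\\c_3&c_2+c_3\end{pmatrix},\qquad\det D^2g_0=c_1c_2+c_2c_3+c_3c_1=1 .
\]
The Hessian is positive definite at the centroid, hence everywhere. The function $g_0$ attains its minimum $0$ at the centroid and equals $\tau\pi^2/2$ on the boundary.

By affine invariance, every open triangle $T$ carries a convex function $g_T$ with $\det D^2g_T=1$ and $0\le g_T\le\tau|T|$, vanishing at the centroid. Choose $T\supset P$ with $\tau|T|<\tau|P|+\ep$, and place the origin at its centroid. Then $g_T^*\in\calW$, and $J(g_T^*)<\infty$ because $g_T^*\ge\sigma_T-\tau|T|$. The functions $g_k\in\calS$ of Lemma \ref{lem:approx} are admissible and converge to $g_T$ uniformly on $P$, so we can take $g=g_k$ for large $k$.

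{\em Step 2: sliding a vertex}. Suppose that $P$ has $N\ge4$ vertices. Choose coordinates so that the two neighbors of some vertex lie on the $x_1$-axis, and the vertex itself lies above it. The polygons
\[
P_s:=\{(x_1+s\max(x_2,0),\,x_2):x\in P\}
\]
all have area $|P|$. They are convex for $s$ in a compact interval $[s_-,s_+]$ with $s_-<0<s_+$, and $P_{s_\pm}$ have at most $N-1$ vertices. Let $g_\pm$ be the functions given by the induction hypothesis for $P_{s_\pm}$. Choose $\theta\in(0,1)$ with $\theta s_++(1-\theta)s_-=0$, and set
\[
g(x_1,x_2):=\min\{\theta g_+(z_+,x_2)+(1-\theta)g_-(z_-,x_2)\ :\ \theta z_++(1-\theta)z_-=x_1\}.
\]
Then $g$ is convex and nonnegative. Taking $z_\pm=x_1+s_\pm\max(x_2,0)$ shows that $g\le\tau|P|+\ep$ on $P$.

{\em Step 3: admissibility}. For a smooth uniformly convex function $\phi$, the partial Legendre transform $U(p,x_2):=\sup_{x_1}(px_1-\phi(x_1,x_2))$ satisfies
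\[
U_{pp}=\frac1{\phi_{11}},\qquad U_{p2}=-\frac{\phi_{12}}{\phi_{11}},\qquad U_{22}=-\frac{\det D^2\phi}{\phi_{11}}.
\]
So the transforms $U_\pm$ of $g_\pm$ are smooth, with bounded Hessian, $\inf(U_\pm)_{pp}>0$ and $\Delta U_\pm\le0$. The transform of $g$ is $\theta U_++(1-\theta)U_-$, which inherits these properties. Inverting the transform, we see that $g$ is smooth, with bounded Hessian and $\det D^2g\ge1$.
\end{proof}

\begin{proposition}\label{prop:n=3}
If $n=3$ and $w\in\calW$, then $|\{w<t\}|\ge t/\tau$ for all $t>0$. Consequently,
\[
\Big(\frac{A_3}{P_3}\Big)^3\le\frac{12}\pi\Lob\Big(\frac\pi3\Big)=1.2922\ldots<1.09^3 .
\]
\end{proposition}

\begin{proof}
We may assume that $K:=\{w<t\}$ has finite area, so that it is bounded. Choose a convex polygon $P\supset\bar K$ with $|P|<|K|+\ep$, and let $g$ be as in Lemma \ref{lem:polygon}. Since $Mw\le Mg$ and $w\ge t$ on $\pp P$, the comparison principle gives
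\[
0\ge w(0)-g(0)\ge\min_{\pp P}(w-g)\ge t-\tau|P|-\ep .
\]
Letting $\ep\to0$ proves the first claim. Then \eqref{layer} gives $\mu_3\ge\tau^{-1}\int_0^\infty t(1+t)^{-4}dt=1/(6\tau)$, while $P_3^{-3}=\pi/3$. Hence $(A_3/P_3)^3\le2\pi\tau$.
\end{proof}

This completes the proof of Theorem \ref{T2}.

\section{Proof of Theorem \ref{T3}}

The proof uses the following lemma, which says that if $Mw$ is almost constant in a sublevel set, then much lower sublevel sets are almost as large as those of the paraboloid. We prove it at the end of the section.

\begin{lemma}\label{lem:small}
For every $\ep\in(0,1)$ there is $\theta\in(0,\frac14)$, depending only on $\ep$ and $m$, with the following property. Let $w:\R^m\to[0,\infty)$ be convex with $w(0)=0$, and let $T,\lambda>0$. If $K:=\{w<T\}$ is bounded and $(1-\theta^2)^m\lambda\le Mw\le\lambda$ in $K$, then
\[
|\{w<\theta T\}|\ge(1-\ep)\lambda^{-1/2}|B^m_1|(2\theta T)^{m/2}.
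\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T3}]
By \eqref{GIJ.lower}, we need only show that $\limsup_{\delta\searrow0}\QO(\delta)\le P_n$. Let $\varphi$ be the curvature function, and let $w=w_{b,\nu}$.

{\em Step 1}. For a Borel set $E\subset\nu^\perp$, the set $\pp w(E)$ is the projection to $\nu^\perp$ of the set of points of $\pp\Omega-b$ having an outer normal $\xi=(\nu+y)/|\nu+y|$ with $y\in E$. Since $\xi\cdot\nu=(1+|y|^2)^{-1/2}$ and $d\xi=(1+|y|^2)^{-n/2}dy$, the measure $Mw$ has the density
\begin{equation}\label{density}
\varphi\Big(\frac{\nu+y}{|\nu+y|}\Big)(1+|y|^2)^{-(n+1)/2}.
\end{equation}
By Lemma \ref{lem:domain}, this continuous density is everywhere at most $1/\kappa_0$.

{\em Step 2}. We claim that for every $r>0$ there is $T_r>0$ such that
\begin{equation}\label{shrink}
\{w_{b,\nu}<T_r\}\subset B^m_r\qquad\mbox{for all }(b,\nu).
\end{equation}
The closed convex set $Z:=\{w=0\}$ contains no line, since a line with direction $e$ would force $\sigma_{\Omega-b}(\pm e)=0$. So $Z$ has an extreme point. Caffarelli's localization theorem \cite{Caffarelli} states that if $w\ge0$ and $Mw$ lies between two positive constants in an open convex set, then within that set $\{w=0\}$ either is a single point or has no extreme points. Applying this in a large ball, we get $Z=\{0\}$.

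Thus the continuous function $(b,\nu,y)\mapsto w_{b,\nu}(y)$ is positive on the compact set where $\nu$ is an outer unit normal at $b$, $y\in\nu^\perp$ and $|y|=r$. Its minimum $T_r$ satisfies \eqref{shrink}, by convexity.

{\em Step 3}. Fix $\ep$, and let $\theta$ be as in Lemma \ref{lem:small}. Since $\varphi$ is uniformly continuous and bounded away from $0$, there is $r>0$, independent of $(b,\nu)$, such that the infimum of \eqref{density} over $B^m_r$ is at least $(1-\theta^2)^m$ times its supremum. By \eqref{shrink}, Lemma \ref{lem:small} applies for every $T\le T_r$, with some $\lambda\le1/\kappa_0$. Hence
\[
|\{w_{b,\nu}<t\}|\ge(1-\ep)\sqrt{\kappa_0}\,|B^m_1|(2t)^{m/2}\qquad\mbox{for }0<t\le t_0:=\theta T_r .
\]
Applying \eqref{half} and \eqref{layer} at a closest boundary point, we find that every $a\in\Omega$, with $d:=\dom(a)$, satisfies
\[
d^{(n+1)/2}\fom(a)\ge(1-\ep)\sqrt{\kappa_0}\int_0^{t_0/d}\frac{|B^m_1|(2t)^{m/2}}{(1+t)^{n+1}}\,dt .
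\]
By \eqref{parab}, the integral tends to $P_n^{-n}$ as $d\to0$. Since $\ep$ is arbitrary, the theorem follows from \eqref{oO.fom}.
\end{proof}

It remains to prove Lemma \ref{lem:small}. The argument is the one behind the J\"orgens--Calabi--Pogorelov theorem. It relies on the following form of Pogorelov's interior estimates, for which see \cite[Chapter 3]{Figalli} or \cite[Chapter 4]{Gutierrez}. If $K$ is a domain with $B^m_r\subset K\subset B^m_{mr}$, the Alexandrov solution of $\det D^2W=1$ with constant boundary values is smooth in $K$. Its second and third derivatives at a point are bounded in terms of $m$, upper and lower bounds for $r$, and the distance from the point to $\pp K$.

\begin{proof}[Proof of Lemma \ref{lem:small}]
By scaling we may take $T=\lambda=1$. Below, $c$ and $C$ denote positive constants depending only on $m$. Let $W$ solve $MW=1$ in $K$ with $W=1$ on $\pp K$. The comparison principle gives
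\[
W\le w\le1+(1-\theta^2)(W-1)\qquad\mbox{in }K .
\]
Since $\min w=0$, the depth $H:=1-\min W$ satisfies $1\le H\le(1-\theta^2)^{-1}\le2$. It follows that
\begin{equation}\label{close}
\min W\le0,\qquad w\le W+2\theta^2 .
\end{equation}

By John's lemma, after a volume-preserving affine change of variables we have $B^m_r\subset K\subset B^m_{mr}$ for some $r$. Comparison with paraboloids gives $r^2/2\le H\le m^2r^2/2$, so $c\le r\le C$. By the classical Alexandrov estimate, the minimum point $y_0$ of $W$ lies at distance at least $c$ from $\pp K$. So $|D^2W|+|D^3W|\le C$ in a ball of radius $c$ about $y_0$.

The matrix $D^2W(y_0)$ has determinant $1$, and hence its eigenvalues lie in $[c,C]$. Taylor's theorem now gives
\[
|\{W<\min W+s\}|\ge(1-C\sqrt s)\,|B^m_1|(2s)^{m/2}\qquad\mbox{for }0<s<c .
\]
For $s=\theta-2\theta^2$, the set on the left lies in $\{w<\theta\}$ by \eqref{close}. The lemma follows on taking $\theta$ small.
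\end{proof}

\end{document}
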